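\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
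\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\GCAT}{\mathrm{GCAT}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\RADJ}{\mathrm{RADJ}}
\newcommand{\PRO}{\mathrm{PRO}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\modto}{\nrightarrow}
\newcommand{\sq}{\mathbin{;}}

\title{\large\textbf{Functor categories over non-symmetric bases:\\ A classification, and a criterion for two-sided enrichment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucyshyn-Wright showed that the bigraded product of categories graded by two arbitrary monoidal categories has right 2-adjoints, the graded functor categories. We determine all right 2-adjoints between 2-categories of enriched categories, over bases that may be non-symmetric monoidal categories or bicategories. They are precisely the functor category constructions $[T,-]$, where $T$ is a module-valued normal oplax functor that is locally a left adjoint, and $T$ is unique up to isomorphism. For graded categories, the classifying data are arbitrary module-valued normal oplax functors on the grades. We then treat the categories and procategories enriched on two sides of Kelly, Labella, Schmitt, and Street, settling a question left open by Lucyshyn-Wright: functor categories out of a procategory exist if and only if it satisfies a factorization condition of Giraud--Conduch\'e type, which is vacuous in the bigraded case. Finally, we use the classification to show that categories graded by a monoid admit internal functor categories if and only if every right-invertible element of the monoid is central.
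\end{abstract}

\tableofcontents

\section{Introduction}

In a category graded by a monoidal category $\V$, each morphism has a grade in $\V$, and grades multiply under composition. Equivalently, such a category is enriched in presheaves on $\V$ under Day convolution \cite{Day}. The notion is due to Wood \cite{Wood}, and it encompasses both $\V$-enriched categories and categories with an action of $\V$. The usual constructions of functor categories make use of a symmetry on $\V$ \cite{DK,Wood} or a normal duoidal structure \cite{GLF}. Lucyshyn-Wright \cite{LW} removed these hypotheses by allowing the grading to vary. For arbitrary monoidal categories $\V$ and $\W$, he defined a \emph{bigraded product} $\boxtimes:\GCAT_\V\times\GCAT_\W\to\GCAT_{\V\times\W}$ and functor categories with
\[
\GCAT_\V(\A,[\B,\C])\;\cong\;\GCAT_{\V\times\W}(\A\boxtimes\B,\C)\;\cong\;\GCAT_\W(\B,[\A,\C])\tag{$\dagger$}
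\]
2-naturally in all three variables \cite[10.4]{LW}. Here and below we use right gradings only. The mixed gradings of \cite{LW} are obtained on replacing $\V$ by its reverse.

This existence theorem raises three questions. What other constructions of functor categories are there? Does $(\dagger)$ extend to the categories and procategories enriched on two sides of \cite{KLSS}, as is asked in \cite[\S1]{LW}? And must the grading vary, or could $\V$-graded functors always form a $\V$-graded category? In this paper we answer the first two questions by necessary and sufficient conditions. For the third, we show that the grading must vary in general, and we give an exact criterion when $\V$ is discrete.

We work over \emph{bases} $\sV$ and $\sW$, which are bicategories with well-behaved local limits and colimits (\ref{p:base}). Complete and cocomplete biclosed monoidal categories are examples. An \emph{exponent} from $\sV$ to $\sW$ is a normal oplax functor $T$ from $\sV$ to the bicategory of $\sW$-categories and modules, whose local functors have right adjoints. To each $\sW$-category $\C$ we associate a $\sV$-category $[T,\C]$. Its objects are the $\sW$-functors $F:Tv\to\C$, and its morphisms $F\to G$ of grade $X$ are the module maps $TX\to\C(F,G)$. We construct a left 2-adjoint $(-)\boxtimes T$ to $[T,-]$. Our main result, Theorem \ref{t:main}, is that there are no other 2-adjunctions: the assignment $T\mapsto[T,-]$ is an equivalence
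\[
\EXP(\sV,\sW)^\op\;\simeq\;\RADJ(\CAT_\sW,\CAT_\sV)
\]
between exponents and right 2-adjoints. This may be read as an Eilenberg--Watts theorem for 2-categories of enriched categories. In particular, 2-adjunctions between $\GCAT_\V$ and $\GCAT_\W$ correspond to arbitrary normal oplax functors from $\V$ to $\W$-graded modules. The functor categories in $(\dagger)$ arise from one particular family of exponents.

Next, let $\U,\V,\W$ be small non-empty bicategories. Procategories $\A:\U\to\V$ and $\B:\V\to\W$ have a composite $\A\boxtimes_\V\B:\U\to\W$, which is the bigraded product when $\V=1$. We show in Theorem \ref{t:pro} that $(-)\boxtimes_\V\B$ has a right adjoint if and only if the morphisms of $\B$ factor, essentially uniquely, along every factorization of their $\V$-grades. The same holds for $\A\boxtimes_\V(-)$. When both $\A$ and $\B$ have this property we obtain
\[
\PRO(\U,\V)(\A,[\B,\C])\;\cong\;\PRO(\U,\W)(\A\boxtimes_\V\B,\C)\;\cong\;\PRO(\V,\W)(\B,[\A,\C]).
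\]
The property is automatic for $\V=1$, where we recover $(\dagger)$, and it can fail already for $\V=\mathbb{N}$.

Since the classification accounts for every 2-adjunction, it also yields non-existence results. If $\V$-graded categories admit internal functor categories, then for every morphism $1\to X\otimes X'$ in $\V$ and every object $Y$ there is a morphism $Y\to X\otimes Y\otimes X'$ (Theorem \ref{t:obs}). We prove that this condition is also sufficient when $\V$ is a monoid (Theorem \ref{t:monoid}), but we do not claim sufficiency for general $\V$. For a group, internal functor categories exist precisely when the group is abelian.

Several lines of earlier work are close to ours. Heine \cite{Heine} constructs $\infty$-categorical functor categories analogous to those in $(\dagger)$, allowing also an action on the domain. External tensor products of enriched $\infty$-categories are studied in \cite{Haug,RZ}. Kelly, Labella, Schmitt, and Street \cite{KLSS} show that adjunctions between two-sided enrichments induce 2-adjunctions between enriched categories. These results supply particular adjunctions; to our knowledge, a classification has not been given before. The method of studying a left adjoint through its values on free arrows and composable strings is that of Foltz, Lair, and Kelly \cite{FLK} and of Bourke and Gurski \cite{BG}. Our key step, that left 2-adjoints preserve collages, is suggested by Street's characterization of collages as codiscrete cofibrations \cite{StFib} (see also \cite{LR}), although we give an independent proof in the strict form that we need. The two-sided criterion extends the theorem of Giraud \cite{Gir} and Conduch\'e \cite{Con}, and its proof follows the profunctor formulation of that theorem \cite{Ben,StPow}. Recent work on exponentiability for virtual double categories and related structures \cite{Ark,BLR,TC} is in the same tradition, but concerns cartesian products.

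The paper is organized as follows. After recalling background material in \S\ref{s:back}, we construct $[T,\C]$ and its left 2-adjoint in \S\ref{s:exp}. In \S\ref{s:coll} we prove the preservation of collages, and in \S\ref{s:class} we deduce the classification. We treat two-sided enrichment in \S\ref{s:two} and internal functor categories in \S\ref{s:int}.

\begin{para}[\textbf{Size conventions and notation}]
We fix a Grothendieck universe and call its elements \emph{small}; this is the meaning of \emph{SET-small} in \cite{LW}. All enriched categories have small sets of objects. All 2-functors and 2-adjunctions are strict. In a bicategory of grades or of modules, we write composition of 1-cells as $\otimes$, in diagrammatic order, and we suppress associators and unitors. Juxtaposition denotes composition of functors, or of 2-cells, in the usual order. Monoidal categories are regarded as one-object bicategories.
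\end{para}

\section{Background: Enriched categories, modules, and collages}\label{s:back}

The material in this section is standard; see \cite{BCSW,StEnr}.

\begin{para}[\textbf{Bases}]\label{p:base}
A \textbf{base} is a bicategory $\sV$ with a small set of objects, whose hom-categories are locally small, complete, and cocomplete, and in which $\otimes$ preserves small colimits in each variable. We write $0$ and $\top$ for initial and terminal 1-cells.

A $\sV$-category $\A$ has objects $a$ with \emph{extents} $|a|\in\ob\sV$, and homs $\A(a,b):|a|\to|b|$, with associative and unital 2-cells $\A(a,b)\otimes\A(b,c)\to\A(a,c)$ and $1_{|a|}\to\A(a,a)$. A \textbf{morphism $f:a\to b$ of grade $X$} is a 2-cell $f:X\to\A(a,b)$. Composable morphisms $f,g$ of grades $X,Y$ have a composite $f\sq g$ of grade $X\otimes Y$. By the Yoneda lemma, composition and functors may be specified on such morphisms, naturally in the grades. Functors preserve extents. A natural transformation $\theta:F\Rightarrow G$ consists of morphisms $\theta_a:Fa\to Ga$ of grade $1_{|a|}$ with $Ff\sq\theta_b=\theta_a\sq Gf$. We write $\CAT_\sV$ for the resulting 2-category.
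\end{para}

\begin{para}[\textbf{Graded categories}]
A small bicategory $\V$ determines a base $\hat\V$ with the same objects, whose hom-categories are the presheaf categories on those of $\V$, and whose composition is Day convolution. The local Yoneda embeddings form a pseudofunctor $\y:\V\to\hat\V$. A \textbf{$\V$-graded category} is a $\hat\V$-category, and $\GCAT_\V:=\CAT_{\hat\V}$. For monoidal $\V$ these are the right $\V$-graded categories of \cite{LW}. We abbreviate the grade $\y X$ to $X$.
\end{para}

\begin{para}[\textbf{Modules}]\label{p:mod}
A \textbf{module} $M:\A\modto\B$ between $\sW$-categories consists of 1-cells $M(a,b):|a|\to|b|$ with commuting actions of $\A$ on the left and $\B$ on the right. (This arrow points in the opposite direction to that of \cite{LW}.) Modules form a category $\Mod(\A,\B)$ with pointwise limits and colimits. The composite of $M$ with $N:\B\modto\C$ is given by the coequalizers
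\[
\coprod_{b,b'}M(a,b)\otimes\B(b,b')\otimes N(b',c)\rightrightarrows\coprod_bM(a,b)\otimes N(b,c)\to(M\otimes N)(a,c).
\]
It is cocontinuous in each variable. We obtain a bicategory $\MOD_\sW$, in which the identity on $\A$ is its hom-module, also written $\A$. We write $M(P,Q)$ for the restriction of $M$ along functors $P$ and $Q$.

In particular, functors $F,G$ with codomain $\C$ determine a module $\C(F,G)$. For maps $\phi:M\to\C(F,G)$ and $\psi:N\to\C(G,H)$, composition in $\C$ induces a map
\[
\phi*\psi:M\otimes N\to\C(F,H).
\]
The operation $*$ is associative. Its units are the maps $F:\A\to\C(F,F)$ given by the action of $F$ on homs. For a functor $H:\C\to\C'$ we write $H\phi:M\to\C'(HF,HG)$ for the induced map. Natural transformations $\theta:F\Rightarrow G:\A\to\C$ correspond bijectively to module maps $\bar\theta:\A\to\C(F,G)$, via $\bar\theta(f)=Ff\sq\theta=\theta\sq Gf$. The operations $\bar\theta*(-)$ and $(-)*\bar\theta$ are given by composition with the components of $\theta$.
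\end{para}

\begin{para}[\textbf{Collages}]\label{p:coll}
Given modules $M_k:\A_{k-1}\modto\A_k$ $(1\le k\le n)$, their \textbf{collage} $\col{M_1,\dots,M_n}$ has as objects the disjoint union of those of the $\A_k$. The homs from objects of $\A_k$ to objects of $\A_l$ are given by $M_{k+1}\otimes\dots\otimes M_l$ if $k<l$, by $\A_k$ if $k=l$, and by $0$ if $k>l$.

A functor from the collage to $\C$ amounts to functors $F_k:\A_k\to\C$ and module maps $\phi_k:M_k\to\C(F_{k-1},F_k)$. It acts on the homs from $\A_k$ to $\A_l$ by $\phi_{k+1}*\dots*\phi_l$. The \emph{universal} such data are the inclusions $J_k$ and the identity maps of the $M_k$, whose $*$-composites are again identities. It follows that $\col{M,N}$ is the pushout of $\col M$ and $\col N$ along their common part, and that $\col0$ is a coproduct. Note that every module $N$ has the form $\C(F,G)$, namely $\col N(J_0,J_1)$.

For $v\in\ob\sV$, let $\II_v$ be the $\sV$-category with one object, of extent $v$, and hom $1_v$. A module $\II_v\modto\II_w$ is just a 1-cell $X:v\to w$, and functors $\col X\to\A$ are morphisms of grade $X$ in $\A$.
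\end{para}

\begin{para}[\textbf{Some limits and colimits}]\label{p:lim}
For any base $\sW$, the category of $\sW$-categories and functors has all small colimits \cite{BCSW}. Its terminal object $\one$ has one object of each extent and all homs $\top$. We write $!$ for any functor into $\one$.

The \emph{arrow category} $\C^\two$ has as objects the morphisms $\alpha:c\to d$ of grade $1_{|c|}$ in $\C$. Its homs are pullbacks, so that a morphism $\alpha\to\alpha'$ of grade $X$ is a pair $(f,g)$ of morphisms of grade $X$ with $f\sq\alpha'=\alpha\sq g$. Functors $\A\to\C^\two$ are the same as natural transformations between functors $\A\to\C$.
\end{para}

\section{Exponents and their functor categories}\label{s:exp}

Let $\sV$ and $\sW$ be bases.

\begin{defn}\label{d:exp}
An \textbf{exponent} from $\sV$ to $\sW$ is a normal oplax functor $T:\sV\to\MOD_\sW$ whose local functors have right adjoints. Explicitly, it consists of $\sW$-categories $Tv$, left adjoint functors $T:\sV(v,w)\to\Mod(Tv,Tw)$, natural maps $\delta:T(X\otimes Y)\to TX\otimes TY$, and isomorphisms $\varepsilon:T1_v\to Tv$, such that
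\[
(\delta\otimes1)\delta=(1\otimes\delta)\delta,\qquad(\varepsilon\otimes1)\delta=1=(1\otimes\varepsilon)\delta.
\]
A \textbf{morphism of exponents} $P:T\to T'$ consists of functors $P_v:Tv\to T'v$ and maps $P_X:TX\to(T'X)(P_v,P_w)$, natural in $X:v\to w$, such that
\[
\delta'P_{X\otimes Y}=(P_X*P_Y)\delta,\qquad\varepsilon'P_{1_v}=P_v\varepsilon.
\]
Here $*$ is formed in $\col{T'X,T'Y}$, and restrictions of maps along the $P_v$ are left implicit. We obtain a category $\EXP(\sV,\sW)$.
\end{defn}

\begin{prop}\label{p:grexp}
For a small bicategory $\V$, restriction along $\y$ is an equivalence from $\EXP(\hat\V,\sW)$ to the category of all normal oplax functors $\V\to\MOD_\sW$, with morphisms defined as in \ref{d:exp}.
\end{prop}
\begin{proof}
A functor from a presheaf category to $\Mod(Tv,Tw)$ is a left adjoint if and only if it is cocontinuous. Functors that are cocontinuous in each of several presheaf variables, and natural transformations between them, are freely determined by their restrictions to representables. The domains and codomains of $\delta$, of $P_X$, and of the equations in \ref{d:exp} are all cocontinuous in each variable. So these data extend uniquely from representables, and the equations may be checked there.
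\end{proof}

\begin{para}[\textbf{The functor category}]\label{p:fun}
Let $T$ be an exponent and $\C$ a $\sW$-category. The objects of extent $v$ of the $\sV$-category $[T,\C]$ are the $\sW$-functors $Tv\to\C$. For $F:Tv\to\C$ and $G:Tw\to\C$, the hom $[T,\C](F,G)$ is the value at $\C(F,G)$ of the right adjoint to $T:\sV(v,w)\to\Mod(Tv,Tw)$. Thus a morphism $F\to G$ of grade $X$ is a module map $\phi:TX\to\C(F,G)$. We put
\begin{equation}\label{e:comp}
\phi\sq\psi=(\phi*\psi)\delta,\qquad1_F=F\varepsilon.
\end{equation}
Coassociativity of $\delta$ makes this composition associative. Since $\varepsilon$ is invertible, $\theta\mapsto\bar\theta\varepsilon$ is a bijection from natural transformations $F\Rightarrow G:Tv\to\C$ to morphisms $F\to G$ of grade $1_v$. The counit laws give
\begin{equation}\label{e:unit}
\bar\theta\varepsilon\sq\phi=\bar\theta*\phi,\qquad\phi\sq\bar\theta\varepsilon=\phi*\bar\theta
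\end{equation}
whenever these are defined. Taking $\theta$ to be an identity yields the unit laws.

A functor $H:\C\to\C'$ induces $[T,H]$, given by $F\mapsto HF$ and $\phi\mapsto H\phi$. A transformation $\theta:H\Rightarrow H'$ induces $[T,\theta]$, with components $\overline{\theta F}\,\varepsilon$. These are natural by \eqref{e:unit}, because $H\phi*\overline{\theta G}=\overline{\theta F}*H'\phi$. By \eqref{e:unit} again, composition of transformations is preserved. So we have a 2-functor $[T,-]:\CAT_\sW\to\CAT_\sV$.

A morphism $P:T\to T'$ induces functors $P^*:[T',\C]\to[T,\C]$, given by $F\mapsto FP_v$ and $\phi\mapsto\phi P_X$. The two axioms for $P$ say that $P^*$ preserves \eqref{e:comp}. The second also gives $P^*(\bar\theta\varepsilon')=\overline{\theta P_v}\,\varepsilon$, so $P^*$ is 2-natural in $\C$.
\end{para}

\begin{thm}\label{t:exist}
For every exponent $T$, the 2-functor $[T,-]$ has a left 2-adjoint $(-)\boxtimes T$. Thus there are isomorphisms
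\[
\CAT_\sW(\A\boxtimes T,\C)\cong\CAT_\sV(\A,[T,\C])
\]
2-natural in $\A\in\CAT_\sV$ and $\C\in\CAT_\sW$.
\end{thm}
\begin{proof}
Write $m$ and $e$ for the composition and unit 2-cells of $\A$. A functor $\A\to[T,\C]$ consists of functors $F_a:T|a|\to\C$ and maps $\phi_{ab}:T(\A(a,b))\to\C(F_a,F_b)$ such that
\[
\phi_{ac}\,T(m)=(\phi_{ab}*\phi_{bc})\delta,\qquad\phi_{aa}\,T(e)=F_a\varepsilon.
\]
Let $\Q$ be the colimit of the small diagram formed by the cospans $T|a|\to\col{T(\A(a,b))}\leftarrow T|b|$. By \ref{p:coll}, functors $\Q\to\C$ correspond to such families $(F_a,\phi_{ab})$, with no equations imposed. For the universal family in $\Q$, the two sides of each equation are parallel module maps, and so determine a parallel pair of functors from a collage to $\Q$. Let $\A\boxtimes T$ be the joint coequalizer of these pairs. We obtain $\eta:\A\to[T,\A\boxtimes T]$ such that, for every $\C$, the functor
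\begin{equation}\label{e:adj}
\CAT_\sW(\A\boxtimes T,\C)\to\CAT_\sV(\A,[T,\C]),\qquad H\mapsto[T,H]\eta,
\end{equation}
is bijective on objects.

We claim that the canonical functor $[T,\C^\two]\to[T,\C]^\two$ is invertible. The objects on each side are natural transformations between functors $Tv\to\C$, by \ref{p:lim} and \ref{p:fun}. Since the homs of $\C^\two$ are pullbacks, a morphism $\alpha\to\alpha'$ of grade $X$ in $[T,\C^\two]$ is a pair $(\phi,\psi)$ of morphisms of grade $X$ in $[T,\C]$ with $\phi*\bar\alpha'=\bar\alpha*\psi$. By \eqref{e:unit}, this is exactly a morphism of grade $X$ in $[T,\C]^\two$, which proves the claim. Hence the bijectivity of \eqref{e:adj} on objects for $\C^\two$ is its bijectivity on morphisms for $\C$.
\end{proof}

\begin{exa}\label{x:chbase}
Let $F:\V\to\W$ be a normal opmonoidal functor between small monoidal categories. By \ref{p:grexp} there is an exponent $T$ that sends the unique object to $\II$ and has $TX=\y FX$. Here $[T,-]:\GCAT_\W\to\GCAT_\V$ is the contravariant change of base of \cite[\S4]{LW}. This exponent is a pseudofunctor only when $F$ is strong. The exponents that give $(\dagger)$ are described in \ref{x:bigr}.
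\end{exa}

\section{Preservation of collages by left 2-adjoints}\label{s:coll}

In this section we fix bases $\sV,\sW$, a 2-functor $R:\CAT_\sW\to\CAT_\sV$ with a left 2-adjoint $L$, and a $\sV$-module $M:\A\modto\B$. Put $\K=L\col M$, and let $i:L\A\to\K$ and $j:L\B\to\K$ be the images of the inclusions. We write $(-)^\flat$ for transposition across the adjunction.

An \emph{extension} of a pair of functors $F:L\A\to\C$, $G:L\B\to\C$ is a functor $H:\K\to\C$ with $Hi=F$ and $Hj=G$. By \ref{p:coll} there is a bijection, natural in $\C$,
\[
\{\text{extensions of }(F,G)\}\;\cong\;\{\text{module maps }M\to R\C(F^\flat,G^\flat)\}.\tag{$\ddagger$}
\]

\begin{lem}\label{l:unique}
The pair $(F,G)$ has exactly one extension in each of the following cases:
\begin{enumerate}
\item[(1)] $!:\C\to\one$ is an equivalence;
\item[(2)] $!:\C\to\one$ has a right adjoint through which $G$ factors;
\item[(3)] $!:\C\to\one$ has a left adjoint through which $F$ factors.
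\end{enumerate}
\end{lem}
\begin{proof}
The 2-functor $R$ preserves equivalences and adjunctions. Being a right adjoint, it also preserves $\one$, so all homs of $R\one$ are $\top$. In case (1), $R!$ is fully faithful, so all homs of $R\C$ are $\top$. In case (2), let $t$ be the right adjoint. Then $G^\flat$ factors through $Rt$, and
\[
R\C(x,(Rt)z)\cong R\one((R!)x,z)=\top.
\]
Case (3) is dual. In each case $R\C(F^\flat,G^\flat)$ is the terminal module, and $(\ddagger)$ applies.
\end{proof}

\begin{thm}\label{t:coll}
The canonical functor $\col{\K(i,j)}\to\K$ is an isomorphism. That is, $L$ sends the collage of $M$ to the collage of a module $L\A\modto L\B$.
\end{thm}
\begin{proof}
We show that $i$ and $j$ are jointly bijective on objects, that $\K(j,i)=0$, and that $i$ and $j$ are fully faithful.

\emph{Objects.} Let $\C$ have two objects of each extent and all homs $\top$. Then $\C\to\one$ is an equivalence, and a functor $\E\to\C$ is just a function $\ob\E\to\{0,1\}$. By \ref{l:unique}(1), precomposition with the map $\ob L\A+\ob L\B\to\ob\K$ is a bijection on $\{0,1\}$-valued functions. So this map is a bijection.

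\emph{Backward homs.} Let $\D$ be the collage of the identity module on $\K$, with inclusions $J_0,J_1$. Let $\theta:J_0\Rightarrow J_1$ be the transformation for which $\bar\theta$ is the identity. By \ref{p:coll} there is a functor $\nabla:\D\to\K$ with $\nabla J_0=\nabla J_1=1$ and $\nabla\theta=1$. Let $\kappa:M\to R\K(i^\flat,j^\flat)$ correspond to $1_\K$ under $(\ddagger)$, and put
\[
\kappa'=\bigl((RJ_0)\kappa\bigr)*\overline{(R\theta)j^\flat}\;:\;M\to R\D\bigl((J_0i)^\flat,(J_1j)^\flat\bigr).
\]
Then $(R\nabla)\kappa'=\kappa$. Hence $\kappa'$ corresponds to a functor $s:\K\to\D$ with $si=J_0i$, $sj=J_1j$, and $\nabla s=1$. It follows that $\K(jb,ia)$ is a retract of $\D(J_1jb,J_0ia)=0$, and so is initial.

\emph{Full faithfulness.} For a $\sW$-category $\E$, let $\E^\triangleright$ be the collage of the terminal module $\E\modto\one$, with inclusions $n:\E\to\E^\triangleright$ and $t:\one\to\E^\triangleright$. Every hom into an object in the image of $t$ is $\top$, so $t$ is right adjoint to $!$.

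Let $\K_0$ be the full subcategory of $\K$ on the objects $ia$, and let $i_0:L\A\to\K_0$ be the corestriction of $i$. By \ref{l:unique}(2), the pair $(n,t!)$ has an extension $p:\K\to(L\A)^\triangleright$. This restricts to a functor $r:\K_0\to L\A$ with $ri_0=1$.

There is also a functor $q:\K\to\K_0^\triangleright$ that is the identity on $\K_0$ and satisfies $qj=t!$. Indeed, its action on the homs outside $\K_0$ is forced, since each such 2-cell has codomain $\top$ or domain $\K(jb,ia)=0$. Likewise, each instance of the functor axioms not contained in $\K_0$ has terminal codomain or initial domain.

Now $q$ and $i_0^\triangleright p$ both extend $(ni_0,t!)$, so they are equal by \ref{l:unique}(2). Restricting to $\K_0$ gives $1=i_0r$. Hence $i_0$ is invertible and $i$ is fully faithful. The same argument applies to $j$, using the collage of the terminal module $\one\modto\E$ and \ref{l:unique}(3).
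\end{proof}

\section{The classification of 2-adjunctions}\label{s:class}

Write $\RADJ(\CAT_\sW,\CAT_\sV)$ for the category of 2-functors $\CAT_\sW\to\CAT_\sV$ that have a left 2-adjoint, with 2-natural transformations as morphisms.

\begin{thm}\label{t:main}
For any bases $\sV$ and $\sW$, the assignment $T\mapsto[T,-]$ is an equivalence of categories
\[
\EXP(\sV,\sW)^\op\;\simeq\;\RADJ(\CAT_\sW,\CAT_\sV).
\]
The exponent of a 2-adjunction $L\dashv R$ is determined by $Tv=L\II_v$ and $\col{TX}\cong L\col X$.
\end{thm}
\begin{proof}
The functor is well defined by \ref{p:fun} and \ref{t:exist}. We first show that it is essentially surjective. Let $L\dashv R$, and put $Tv=L\II_v$. We have isomorphisms of categories
\[
(-)^\flat:\CAT_\sW(Tv,\C)\cong\CAT_\sV(\II_v,R\C),
\]
2-natural in $\C$. The right-hand side consists of the objects of $R\C$ of extent $v$ and the morphisms of grade $1_v$ between them. We use this to identify the objects of $R\C$ with functors $Tv\to\C$.

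\emph{The modules.} For $X:v\to w$, Theorem \ref{t:coll} exhibits $L\col X$ as the collage of a module $TX:Tv\modto Tw$. A 2-cell $\alpha:X'\to X$ gives a functor $\col{X'}\to\col X$ commuting with the inclusions, and hence a map $T\alpha:TX'\to TX$, functorially in $\alpha$. By $(\ddagger)$ and \ref{p:coll} we obtain bijections
\begin{equation}\label{e:sharp}
(-)^\sharp:\sV(v,w)\bigl(X,R\C(F,G)\bigr)\cong\Mod(Tv,Tw)\bigl(TX,\C(F,G)\bigr)
\end{equation}
with $(f\alpha)^\sharp=f^\sharp\,T\alpha$ and $((RH)f)^\sharp=Hf^\sharp$. These are natural in $X$, and every module is of the form $\C(F,G)$. So the local functors of $T$ have right adjoints.

\emph{The counit.} Let $\theta_0:J_0\Rightarrow J_1$ be the transformation into the collage $\col{Tv}$ of the identity module for which $\bar\theta_0$ is the identity. Put $\varepsilon=(\theta_0^\flat)^\sharp:T1_v\to Tv$. Any $\theta:F\Rightarrow G:Tv\to\C$ equals $H\theta_0$, where $H:\col{Tv}\to\C$ classifies $\bar\theta$. Hence
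\begin{equation}\label{e:eps}
(\theta^\flat)^\sharp=\bar\theta\varepsilon.
\end{equation}
The assignments $\theta\mapsto\bar\theta$ and $\theta\mapsto(\theta^\flat)^\sharp$ are both bijective. Taking $\C=\col N$, we find that precomposition with $\varepsilon$ is a bijection on maps into any module $N:Tv\modto Tv$. Thus $\varepsilon$ is invertible. Taking $\theta$ to be an identity gives $(1_F)^\sharp=F\varepsilon$.

\emph{The comultiplication.} For composable $X$ and $Y$, let $u:J_0\to J_1$ and $u':J_1\to J_2$ be the morphisms of $R\col{TX,TY}$, of grades $X$ and $Y$, for which $u^\sharp$ and $u'^\sharp$ are identities. Put
\[
\delta=(u\sq u')^\sharp:T(X\otimes Y)\to TX\otimes TY.
\]
Given composable $f,g$ of grades $X,Y$ in $R\C$, let $H:\col{TX,TY}\to\C$ classify $f^\sharp$ and $g^\sharp$. Then $RH$ sends $u,u'$ to $f,g$, and $H$ acts on $TX\otimes TY$ by $f^\sharp*g^\sharp$. Therefore
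\begin{equation}\label{e:delta}
(f\sq g)^\sharp=(f^\sharp*g^\sharp)\delta.
\end{equation}
Applying \eqref{e:delta} to the equation $(u\alpha)\sq(u'\beta)=(u\sq u')(\alpha\otimes\beta)$ shows that $\delta$ is natural. Applying it to the associativity of the three universal morphisms in $R\col{TX,TY,TZ}$ gives $(\delta\otimes1)\delta=(1\otimes\delta)\delta$. Applying it to the unit laws for the universal morphism in $R\col{TX}$ gives the counit laws. So $T$ is an exponent.

By \eqref{e:sharp}--\eqref{e:delta} we have isomorphisms $R\C\cong[T,\C]$, natural in $\C$. For $\theta:H\Rightarrow H'$, the 2-naturality of $(-)^\flat$ gives $(R\theta)_F=(\theta F)^\flat$. By \eqref{e:eps} this corresponds to $\overline{\theta F}\,\varepsilon=[T,\theta]_F$. Hence $R\cong[T,-]$ 2-naturally.

It remains to prove full faithfulness. Let $\rho:[T',-]\Rightarrow[T,-]$ be 2-natural. Define $P_v=\rho(1_{T'v}):Tv\to T'v$. Naturality gives $\rho F=FP_v$ for every $F:T'v\to\C$. Let $P_X:TX\to(T'X)(P_v,P_w)$ be the image under $\rho$ of the universal morphism of grade $X$ in $[T',\col{T'X}]$. Every morphism $\phi$ of grade $X$ in $[T',\C]$ is the image of this one under some $[T',H]$, so $\rho\phi=\phi P_X$.

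The maps $P_X$ are natural in $X$ because the action of $\rho$ on morphisms is natural in the grade. Preservation by $\rho$ of the composite of the universal pair in $[T',\col{T'X,T'Y}]$ is the first axiom for a morphism of exponents. Preservation of the identity on the object $1_{T'v}$ is the second. Thus $\rho=P^*$. Moreover $P$ is unique, since it is recovered from $P^*$ by the formulas just used.
\end{proof}

\begin{cor}
Let $\V$ and $\W$ be small bicategories, for instance arbitrary small monoidal categories. Then $\RADJ(\GCAT_\W,\GCAT_\V)^\op$ is equivalent to the category of normal oplax functors $\V\to\MOD_{\hat\W}$.
\end{cor}
\begin{proof}
Combine \ref{t:main} with \ref{p:grexp}.
\end{proof}

\begin{cor}
Let $\odot:\CAT_\sV\times\CAT_{\sV'}\to\CAT_\sW$ be a 2-functor such that each $(-)\odot\B$ has a right 2-adjoint. Then there is a functor $\B\mapsto T_\B$ from the underlying category of $\CAT_{\sV'}$ to $\EXP(\sV,\sW)$, unique up to isomorphism, such that $\A\odot\B\cong\A\boxtimes T_\B$, 2-naturally in $\A$ and naturally in $\B$.
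\end{cor}
\begin{proof}
By taking mates, the right 2-adjoints form a functor contravariant in $\B$. Compose it with an inverse to the equivalence in \ref{t:main}.
\end{proof}

\begin{rem}
The graded functor categories over a normal duoidal category are composites of a change of base as in \ref{x:chbase} with a functor category as in $(\dagger)$ \cite[\S13]{LW}. So they too have exponents.

Theorem \ref{t:main} does not extend to ordinary adjunctions. For $\sV=\sW=\mathrm{Set}$, an exponent is just a category, by \ref{p:grexp}, and $[T,\C]$ is the usual functor category. The automorphism $\C\mapsto\C^\op$ of the category of small categories is not of this form.
\end{rem}

\section{Functor categories for two-sided enrichment}\label{s:two}

\begin{para}[\textbf{Categories enriched on two sides}]\label{p:two}
Let $\sV$ and $\sW$ be bases. A \textbf{category $\B$ enriched from $\sV$ to $\sW$} \cite{KLSS} has a small set of objects $b$, each with extents $b_-\in\ob\sV$ and $b_+\in\ob\sW$. It has hom-functors $\B(b,b'):\sV(b_-,b'_-)\to\sW(b_+,b'_+)$, and natural, associative, and unital 2-cells
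\[
\B(b,b')X\otimes\B(b',b'')Y\to\B(b,b'')(X\otimes Y),\qquad1_{b_+}\to\B(b,b)1_{b_-}.
\]
It induces a 2-functor $\B_*:\CAT_\sV\to\CAT_\sW$. The objects of $\B_*\A$ are the pairs $(a,b)$ with $|a|=b_-$, and its homs are $\B(b,b')(\A(a,a'))$.

The \textbf{fibre} $\B_v=\B_*\II_v$ consists of the objects with $b_-=v$, with homs $\B(b,b')1_v$. Each $X:v\to w$ gives a module $\B_X:\B_v\modto\B_w$ with $\B_X(b,b')=\B(b,b')X$. Composition in $\B$ induces maps
\[
\mu_{X,Y}:\B_X\otimes\B_Y\to\B_{X\otimes Y}.
\]
These data form a normal lax functor $\sV\to\MOD_\sW$.
\end{para}

\begin{thm}\label{t:two}
For a category $\B$ enriched from $\sV$ to $\sW$, the following are equivalent:
\begin{enumerate}
\item[(1)] the underlying functor of $\B_*$ has a right adjoint;
\item[(2)] $\B_*$ has a right 2-adjoint;
\item[(3)] every $\mu_{X,Y}$ is invertible, and each functor $X\mapsto\B_X$ has a right adjoint.
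\end{enumerate}
In this case the right 2-adjoint is $[T,-]$, where $Tv=\B_v$, $TX=\B_X$, $\delta=\mu^{-1}$, and $\varepsilon=1$.
\end{thm}
\begin{proof}
Clearly (2) implies (1). Assume (1), with right adjoint $R$. Since $\B_*$ preserves the coproducts $\II_v+\II_w=\col0$, the module $\B_X$ is initial whenever $X$ is initial. Hence $\B_*\col X=\col{\B_X}$ for all $X$.

Given a module $N:\B_v\modto\B_w$, the two inclusions into $\col N$ transpose to objects $p,q$ of $R\col N$. Maps $\B_X\to N$ correspond to functors $\B_*\col X\to\col N$ extending these inclusions, and hence to 2-cells $X\to R\col N(p,q)$, naturally in $X$. So $X\mapsto\B_X$ has a right adjoint.

Also, $\B_*$ preserves the pushout that presents $\col{X,Y}$ in terms of $\col X$ and $\col Y$. So the comparison $\col{\B_X,\B_Y}\to\B_*\col{X,Y}$ is invertible. On the homs from the first part to the last, this comparison is $\mu_{X,Y}$. This proves (3).

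Now assume (3), so that $T$ is an exponent. A functor $F:\B_*\A\to\C$ is given by objects $F(a,b)$ and, for each morphism $f:a\to a'$ of grade $X$, a family $\phi_f$ of 2-cells $\B_X(b,b')\to\C(F(a,b),F(a',b'))$, naturally in $X$. The functor axioms say that each $\phi_{1_a}$ preserves identities, and that the squares
\[
\begin{array}{ccc}
\B_X(b,b')\otimes\B_Y(b',b'')&\longrightarrow&\B_{X\otimes Y}(b,b'')\\[2pt]
{\scriptstyle\phi_f\otimes\phi_g}\big\downarrow&&\big\downarrow{\scriptstyle\phi_{f;g}}\\[2pt]
\C(F(a,b),F(a',b'))\otimes\C(F(a',b'),F(a'',b''))&\longrightarrow&\C(F(a,b),F(a'',b''))
\end{array}
\]
commute. Taking $f=g=1_a$ shows that $F_a:=\phi_{1_a}$ is a functor $\B_{|a|}\to\C$. Taking just one of $f,g$ to be an identity shows that each $\phi_f$ is a module map $\B_X\to\C(F_a,F_{a'})$. The general square then reads $\phi_{f;g}\,\mu=\phi_f*\phi_g$, that is, $\phi_{f;g}=\phi_f\sq\phi_g$ in $[T,\C]$. Thus $F$ is precisely a functor $\A\to[T,\C]$.

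Next, a transformation $F\Rightarrow F'$ is a family $\theta_{(a,b)}$ of morphisms of identity grade satisfying one naturality condition for each $f$. The condition for $f=1_a$ says that $\theta_a:=\theta_{(a,-)}$ is a transformation $F_a\Rightarrow F'_a$. The general condition then reads $\phi_f*\bar\theta_{a'}=\bar\theta_a*\phi'_f$. By \eqref{e:unit}, this is the naturality of $(\bar\theta_a\varepsilon)_a$ in $[T,\C]$. These correspondences respect composition and whiskering, so $\CAT_\sW(\B_*\A,\C)\cong\CAT_\sV(\A,[T,\C])$ 2-naturally.
\end{proof}

\begin{para}[\textbf{Procategories}]
For small bicategories $\V$ and $\W$, a \textbf{procategory} $\B:\V\to\W$ is a $(\V^\co\times\W)$-graded category; see \cite[\S6]{KLSS} and \cite[\S1]{LW}. We put $\PRO(\V,\W)=\GCAT_{\V^\co\times\W}$. So objects have two extents $b_-,b_+$, and the sets $\B(b,b')(X,Z)$ are covariant in the 1-cell $X$ of $\V$ and contravariant in the 1-cell $Z$ of $\W$.

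The \textbf{composite} $\A\boxtimes_\V\B$ of $\A:\U\to\V$ and $\B:\V\to\W$ has as objects the pairs $(a,b)$ with $a_+=b_-$. Its homs are
\[
(\A\boxtimes_\V\B)\bigl((a,b),(a',b')\bigr)(U,Z)=\int^X\A(a,a')(U,X)\times\B(b,b')(X,Z),
\]
and composition and identities are defined componentwise on representatives.
\end{para}

\begin{defn}\label{d:cond}
Let $\B$ be graded by a product $\X\times\Y$ of small bicategories. For $x\in\ob\X$, let $\B_x$ be the $\Y$-graded category of objects with first extent $x$, with homs $\B(b,b')(1_x,-)$. For $X:x\to x'$, let $\B_X:\B_x\modto\B_{x'}$ be the module $\B(b,b')(X,-)$. We say that $\B$ is \textbf{Conduch\'e over $\X$} if all the maps $\mu_{X,X'}:\B_X\otimes\B_{X'}\to\B_{X\otimes X'}$ induced by composition are invertible. We use the same terms for the factor $\Y$, and we do not distinguish ``over $\X$'' from ``over $\X^\co$''.
\end{defn}

Thus every morphism of grade $(X\otimes X',Z)$ is required to be a reindexing, along some $Z\to Z'\otimes Z''$, of a composite of morphisms of grades $(X,Z')$ and $(X',Z'')$. This factorization must be unique up to the relations that define the composite of modules.

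\begin{thm}\label{t:pro}
Let $\U,\V,\W$ be small non-empty bicategories, and let $\A:\U\to\V$ and $\B:\V\to\W$ be procategories.
\begin{enumerate}
\item[(1)] The 2-functor $(-)\boxtimes_\V\B:\PRO(\U,\V)\to\PRO(\U,\W)$ has an ordinary right adjoint if and only if it has a right 2-adjoint $[\B,-]$, if and only if $\B$ is Conduch\'e over $\V$. In this case, the objects of $[\B,\C]$ of extent $(u,v)$ are the $\W$-graded functors $\B_v\to\C_u$, and its morphisms $F\to G$ of grade $(U,X)$ are the module maps $\B_X\to\C_U(F,G)$.
\item[(2)] The 2-functor $\A\boxtimes_\V(-):\PRO(\V,\W)\to\PRO(\U,\W)$ has an ordinary right adjoint if and only if it has a right 2-adjoint $[\A,-]$, if and only if $\A$ is Conduch\'e over $\V$.
\end{enumerate}
Consequently there are isomorphisms
\[
\PRO(\U,\V)(\A,[\B,\C])\cong\PRO(\U,\W)(\A\boxtimes_\V\B,\C)\cong\PRO(\V,\W)(\B,[\A,\C]),
\]
2-natural in $\C$ and in procategories $\A,\B$ that are Conduch\'e over $\V$.
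\end{thm}
\begin{proof}
(1). We define a category $\B'$ enriched from the base of presheaves on $\U^\co\times\V$ to the base of presheaves on $\U^\co\times\W$. Its objects are the pairs $(u,b)$, with extents $(u,b_-)$ and $(u,b_+)$. Its hom-functors are
\[
P\mapsto\int^XP(-,X)\times\B(b,b')(X,-),
\]
and its composition and units are induced by those of $\B$. By construction, $\B'_*=(-)\boxtimes_\V\B$.

The hom-functors are cocontinuous, so each functor $P\mapsto\B'_P$ has a right adjoint. For the same reason, the maps $\mu$ of $\B'$ are all invertible if they are invertible at representables. By the co-Yoneda lemma,
\[
\B'_{(u,v)}\cong\y1_u\times\B_v,\qquad\B'_{(U,X)}\cong\y U\times\B_X,
\]
where $\times$ denotes the external product of presheaves, applied to each hom. The external product is cocontinuous in each variable and commutes with Day convolution. Hence the map $\mu$ of $\B'$ at $(U,X),(U',X')$ is identified with $\y(U\otimes U')\times\mu_{X,X'}$. Since $\U$ has a 1-cell and representable presheaves are non-empty, these maps are all invertible if and only if all the $\mu_{X,X'}$ are.

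Theorem \ref{t:two} now gives the stated equivalences. The description of $[\B,\C]$ follows from \ref{p:fun}, because maps $\y U\times Q\to P$ correspond by the Yoneda lemma to maps $Q\to P(U,-)$.

(2). Exchanging the two grades gives isomorphisms $\PRO(\U,\V)\cong\PRO(\V^\co,\U^\co)$. These reverse composition of procategories and preserve the condition of being Conduch\'e over $\V$. So (2) follows from (1).

The last assertion follows, since right 2-adjoints inherit 2-functoriality in a parameter.
\end{proof}

\begin{exa}\label{x:bigr}
(1). Take $\V=1$. Then $\A$ and $\B$ are arbitrary categories graded by $\U^\co$ and by $\W$, and $\A\boxtimes_1\B$ is their bigraded product. The only map $\mu$ is the unit isomorphism $\B\otimes\B\cong\B$, so the condition in \ref{d:cond} always holds. When $\U$ and $\W$ are monoidal we recover $(\dagger)$. The exponent of $[\B,-]$ is $U\mapsto\y U\times\B$.

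\medskip\noindent
(2). Let $\V$ be an ordinary category, and let $\U=\W=1$. Then $\A$ and $\B$ are categories over $\V$, and $\A\boxtimes_\V\B$ is their pullback. Here \ref{t:pro} is the theorem of Giraud and Conduch\'e.

\medskip\noindent
(3). Let a monoidal category $\V$ act on the left on a small category $\B$. The formula $\B(b,b')(X)=\B(b,X.b')$ defines a procategory $\V\to1$. It is Conduch\'e over $\V$ because $\int^{b'}\B(b,X.b')\times\B(b',X'.b'')\cong\B(b,X.X'.b'')$. Compare \cite[\S1]{Heine}.

\medskip\noindent
(4). Let $\V=(\mathbb N,+)$, let $\W=1$, and let $\B$ have two objects and a single non-identity morphism, of grade $2$. This morphism is not a composite of two morphisms of grade $1$. So $(-)\boxtimes_\V\B$ has no right adjoint, and $(\dagger)$ does not extend to all procategories.
\end{exa}

\section{Example: Internal functor categories}\label{s:int}

Let $\V$ be a small monoidal category with unit object $1$, and let $\II$ be the unit $\V$-graded category.

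\begin{defn}
We say that $\GCAT_\V$ \textbf{admits internal functor categories} if there is a 2-functor $\odot:\GCAT_\V\times\GCAT_\V\to\GCAT_\V$, with natural isomorphisms $\II\odot\B\cong\B\cong\B\odot\II$, such that all the 2-functors $\A\odot(-)$ and $(-)\odot\B$ have right 2-adjoints.
\end{defn}

The unit isomorphisms ensure that the objects of these right adjoints at $\C$ are the graded functors $\A\to\C$ and $\B\to\C$, respectively. We assume neither associativity nor symmetry of $\odot$.

\begin{thm}\label{t:obs}
Suppose that $\GCAT_\V$ admits internal functor categories. Then for every morphism $\eta:1\to X\otimes X'$ in $\V$ and every object $Y$, there is a morphism $Y\to X\otimes Y\otimes X'$.
\end{thm}
\begin{proof}
Let $\B=\col Y$, with objects $b_0,b_1$ and universal morphism $k:b_0\to b_1$ of grade $Y$. Let $T$ be the exponent of $(-)\odot\B$ given by \ref{t:main}. Its underlying category is $\II\odot\B$, which we identify with $\B$, and $\col{TX}\cong\col X\odot\B$.

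By Theorem \ref{t:coll} applied to $\col X\odot(-)$, the category $\col X\odot\B$ is also the collage of a module from $\col X\odot\II\cong\col X$ to itself. Write $a_0,a_1$ for the objects of $\col X$. By naturality of the unit isomorphisms, both descriptions label the four objects $(a_p,b_q)$ in the same way, namely as the images of the functors $a_p\odot b_q:\II\odot\II\to\col X\odot\B$. The first description says that $TX(b_p,b_q)$ is the hom from $(a_0,b_p)$ to $(a_1,b_q)$. The second therefore gives
\[
TX(b_0,b_0)\cong\y X\cong TX(b_1,b_1),\qquad TX(b_1,b_0)=0.
\]
The same holds for $X'$.

Put $N=TX\otimes TX'$, and consider the coequalizers in \ref{p:mod}, whose summands are indexed by a middle object of $\B$. Every element of $N(b_0,b_0)$ comes from the summand indexed by $b_0$, since the other summand is empty. Likewise every element of $N(b_1,b_1)$ comes from the summand indexed by $b_1$. Moreover $N(b_0,b_1)$ is the pushout of its two summands along the span
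\[
TX(b_0,b_0)\otimes TX'(b_0,b_1)\;\longleftarrow\;\y X\otimes\y Y\otimes\y X'\;\longrightarrow\;TX(b_0,b_1)\otimes TX'(b_1,b_1).
\]

Now consider the module map $\zeta=\delta\,(T\eta)\,\varepsilon^{-1}:\B\to N$. The element $\zeta(k)\in N(b_0,b_1)(Y)$ is obtained by acting with $k$ on the right of $\zeta(1_{b_0})$. It is also obtained by acting with $k$ on the left of $\zeta(1_{b_1})$. The actions preserve the index of the summand, so $\zeta(k)$ lies in the images of both summands. Pushouts of presheaves are computed pointwise, and in a pushout of sets the two images can meet only if the apex of the span is non-empty. Hence the set $(\y X\otimes\y Y\otimes\y X')(Y)\cong\V(Y,X\otimes Y\otimes X')$ is non-empty.
\end{proof}

We now regard a monoid $M$ as a discrete monoidal category. An $M$-graded category is then a small category with a multiplicative assignment of grades in $M$ to its morphisms. The 2-cells of $\GCAT_M$ are the natural transformations with components of grade $1$.

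\begin{thm}\label{t:monoid}
The following are equivalent for a small monoid $M$:
\begin{enumerate}
\item[(1)] $\GCAT_M$ admits internal functor categories;
\item[(2)] every element of $M$ that has a right inverse is central;
\item[(3)] $\GCAT_M$ has a symmetric monoidal closed structure, as a 2-category, with unit $\II$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (1). Assume (1), and let $xx'=1$. By \ref{t:obs}, $y=xyx'$ for all $y$. Taking $y=x'x$ gives $x'x=1$, and then $yx=xy$ for all $y$. This proves (2).

Assume (2). Then every right-invertible element is a central unit, and so $xx'$ is a unit only if $x$ and $x'$ are both units. Say that $x$ and $y$ \emph{interact} if at least one of them is a unit. Interacting elements commute. If $xx'$ interacts with $y$, then so do $x$ and $x'$.

We use a commuting tensor product in the style of \cite{GLF}. A \emph{multifunctor} $\A_1,\dots,\A_n\to\C$ is an assignment on tuples of objects, with the structure of a graded functor in each variable separately, such that any two morphisms in different variables whose grades interact yield a commutative square. A transformation of multifunctors is a family of morphisms of grade $1$ that is natural in each variable.

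Let $\A_1\odot\dots\odot\A_n$ be the category whose objects are tuples, generated by the morphisms in the separate variables, subject to functoriality in each variable and to these commutativity relations. The relations respect grades, because interacting grades commute, so this category is $M$-graded. It represents multifunctors. It also represents their transformations, since naturality may be checked on generators. In particular $\II\odot\B\cong\B\cong\B\odot\II$.

Let $[\B,\C]$ have the graded functors $\B\to\C$ as objects. A morphism $F\to G$ of grade $x$ is a family of morphisms $Fb\to Gb$ of grade $x$ that is natural at each morphism of $\B$ whose grade interacts with $x$. Such families are closed under pointwise composition, since any grade interacting with $xx'$ interacts with both $x$ and $x'$. Those of grade $1$ are exactly the natural transformations.

Currying now gives a 2-natural isomorphism between the category of multifunctors $\A_1,\dots,\A_n,\B\to\C$ and that of multifunctors $\A_1,\dots,\A_n\to[\B,\C]$. Thus $(-)\odot\B\dashv[\B,-]$. The notion of multifunctor is invariant under permutation of the variables, so $\A\odot\B\cong\B\odot\A$. Currying and permuting also show that both $(\A\odot\B)\odot\C$ and $\A\odot(\B\odot\C)$ represent the multifunctors out of $\A,\B,\C$. The resulting associativity, unit, and symmetry isomorphisms send each generator to the corresponding generator, so they satisfy the coherence axioms. This proves (3).
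\end{proof}

\begin{exa}
Categories graded by a group admit internal functor categories if and only if the group is abelian. So for a non-abelian group, the change of grading in $(\dagger)$ cannot be avoided by any choice of tensor product with unit $\II$. By contrast, categories graded by a free monoid admit internal functor categories, since only the empty word has a right inverse.
\end{exa}

\end{document}
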